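\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\let\eps\varepsilon
\newcommand\nm[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\tr}{tr}

\title{Balancing Sums of Vectors That Come and Go}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vectors from the unit ball of $\ell_p^d$, where $2\le p\le\infty$, arrive and depart according to an arbitrary schedule that is fixed in advance but unknown to us. We show that the vectors present can be kept in two bins whose sums are always within $O(\sqrt d)$ of each other, which is optimal even offline, by moving $O(\log^6 d)$ vectors per update in amortised expectation. The cost depends neither on the number of vectors nor on the time horizon $T$; the previous bound was $O(d\,\mathrm{polylog}\,T)$. More generally, we prove that staying within distance $\Delta$ costs $\sqrt d/\Delta$ moves per update, up to logarithmic factors.
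\end{abstract}

\section{Introduction}
Suppose that vectors arrive one by one, stay for unknown lengths of time, and then leave. Those present must be distributed among $k$ bins, and we may, at a cost, move a vector from one bin to another. How many moves does it take to keep the sums of the bins close forever?

Here is the model. Fix $d\ge1$ and $2\le p\le\infty$, and write $\nm{\cdot}$ for the norm of $\ell_p^d$. At each time $t=1,2,\dots$ there is an \emph{update}: either a new \emph{item} $j$ arrives, carrying a vector $v_j$ with $\nm{v_j}\le1$, or an item departs. Let $S_t$ be the set of items present after update $t$, with $S_0=\emptyset$. A \emph{strategy} is a randomised online algorithm that maintains a partition of $S_t$ into $k$ bins. It makes a \emph{move} whenever it changes the bin of an item that was already present. The sequence of updates is arbitrary and unknown to the strategy, but does not depend on the strategy's random choices; that is, the adversary is \emph{oblivious}. A strategy has
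\begin{itemize}
\item \emph{discrepancy at most $\Delta$} if, for every sequence and with probability one, the sums of any two bins are within distance $\Delta$ at all times;
\item \emph{recourse at most $R$} if, for every sequence and every $T$, the expected number of moves up to time $T$ is at most $RT$.
\end{itemize}

Our point of departure is the work of Aru, Narayanan, Scott and Venkatesan~\cite{ANSV}, who allow neither departures nor moves. They showed that bounded discrepancy is then impossible in any dimension $d\ge2$: even for independent uniformly random vectors, the bins drift to distance of order $(\log T/\log\log T)^{1/2}$ by time $T$. That model is now well understood. Following work on general distributions~\cite{BJMSS}, Alweiss, Liu and Sawhney~\cite{ALS} treated oblivious adversaries, and Kulkarni, Reis and Rothvoss~\cite{KRR} showed that the difference of two bins can be kept $O(1)$-subgaussian when $p=2$; see~\cite{AA} for a fast algorithm. There are two reasons to go beyond it.

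The first is that the offline theory gives bounds which do not grow with the number of vectors. Any finite set of vectors from the unit ball can be split into two bins with discrepancy $O(\sqrt d)$; for $p=\infty$ this is Spencer's theorem~\cite{Spencer}. If the whole sequence of arrivals is known, then all of its initial segments can be balanced to within $O(d)$ at once~\cite{BG,BD}, and a recent preprint~\cite{OAI} improves this to $O(\sqrt d)$ for two bins and $p=2$. One would like to know how cheaply a few moves can substitute for knowledge of the future.

The second is that in load balancing, the main application discussed in~\cite{ANSV}, jobs finish. Departures make moves indispensable, since removing a random half of $N$ equal vectors leaves an imbalance of order $\sqrt N$. Gupta, Gurunathan, Krishnaswamy, Kumar and Singla~\cite{GGKKS} initiated the study of this fully dynamic problem. They nearly matched the offline discrepancy with recourse $O(d\,\mathrm{polylog}\,T)$, by a method that does not need the adversary to be oblivious, and they obtained polylogarithmic recourse for the special case of orienting the edges of a graph. To our knowledge, theirs is the best previous bound for general vectors, against oblivious adversaries as well. The factor $d$ comes from recomputing basic solutions of linear programmes after each update. We show that essentially all of this factor, and all of the dependence on $T$, can be removed.

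\section{Our results}
Throughout, $|\cdot|$ is the Euclidean norm of a vector or the size of a set, $\preceq$ is the positive semidefinite order, and logarithms are natural. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line; they never depend on $d$, $p$, $k$ or $T$.

We begin with a simple bound that shows what one can hope for.

\begin{proposition}\label{lower}
If a strategy for two bins has discrepancy at most $\Delta$ and recourse at most $R$, then $\Delta\ge\sqrt{d/2}$ and $R\ge c\sqrt d/\Delta$.
\end{proposition}

Our main result matches the first inequality up to a constant and the second up to a logarithmic factor.

\begin{theorem}\label{main}
For all $d\ge1$, $2\le p\le\infty$ and $\Delta\ge C\sqrt d$, there is a strategy for two bins with discrepancy at most $\Delta$ and recourse at most
\[ C\,\frac{\sqrt d}{\Delta}\,(\log\Delta)^6. \]
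In particular, discrepancy $O(\sqrt d)$ can be maintained forever with recourse $O((\log 2d)^6)$.
\end{theorem}

Once $\Delta$ exceeds the optimum by a polylogarithmic factor, the number of bins ceases to matter.

\begin{theorem}\label{kbins}
If $\Delta\ge C\sqrt d\,(\log 2d)^6$, then for every $k\ge2$ there is a strategy for $k$ bins with discrepancy at most $\Delta$ and recourse at most $C(\sqrt d/\Delta)(\log\Delta)^6$.
\end{theorem}

Without departures, the strategies of~\cite{ALS,KRR} control the difference of the bins in each direction separately. Our last result shows that Theorem~\ref{main} cannot be obtained in this way.

\begin{proposition}\label{direction}
Let $p=2$, and consider a strategy for two bins with recourse at most $R$. Suppose that the difference $X_t$ of the bins satisfies $\E\langle X_t,u\rangle^2\le\sigma^2$ for every sequence, every $t$ and every unit vector $u$. Then $R+\sigma^2\ge cd^{1/13}$.
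\end{proposition}

We now outline the proof of Theorem~\ref{main} for $\Delta\approx\sqrt d$, ignoring logarithms. If the partition looks random, then $d$ updates disturb it by only $\sqrt d$, so it suffices to restore balance with about $d$ moves after every $d$ updates. We split the items into random layers of decreasing size, and bias the random signs in each layer so as to cancel the rounding error of the layer before. If no vector is exceptional, then $f$ changes in one layer cause only about $\sqrt{fd}$ changes in the next. Disturbances therefore settle at size $d$ instead of being amplified. This handles polynomially many items. To remove the dependence on the number of items, we use a hierarchy of time scales, at each of which the accumulated error is absorbed by a small random set of items that the adversary is unlikely to hit.

Both lower bounds are proved in Section~\ref{s:lower}. Section~\ref{s:flat} deals with exceptional vectors, Section~\ref{s:round} with the layered rounding, and Section~\ref{s:hier} with the hierarchy. Theorems~\ref{main} and~\ref{kbins} are proved in Section~\ref{s:strategy}, and Section~\ref{s:conc} lists some questions that remain.

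\section{Lower bounds}\label{s:lower}
We identify a partition into two bins with a choice of signs $\pm1$. Both arguments use a random sequence of updates. This is legitimate because the hypotheses hold for each fixed sequence and can be averaged.

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $n\in(d/2,d]$ be a power of two, and let $u_1,\dots,u_n$ be the rows of an $n\times n$ Hadamard matrix, multiplied by $n^{-1/p}$ and padded with zeros. Then $\nm{u_i}=1$ and $\nm{\sum_i a_iu_i}\ge|a|$ for all $a\in\R^n$. Presenting one copy of each $u_i$ shows that $\Delta\ge\sqrt n$.

Now present $M=\lceil64\Delta^2/n\rceil$ copies of each $u_i$, and then remove each item independently with probability $1/2$. Let $Z_i$ be the sum, over the surviving copies of $u_i$, of the signs they had just before the removals began. Given these signs, $2Z_i$ is a constant plus a sum of $M$ independent uniform signs, so $\E|Z_i|\ge\sqrt M/4$. The corresponding sums $Z_i'$ of the final signs satisfy $\sum_i|Z_i'|\le\sqrt n\,\Delta\le n\sqrt M/8$. The expected number of moves is thus at least $n\sqrt M/16$. There were at most $2nM$ updates, so $R\ge1/(32\sqrt M)\ge c\sqrt d/\Delta$.
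\end{proof}

The next construction uses the fact that adjacency in the cube can be represented approximately by short vectors, although it cannot be represented exactly by them. This phenomenon is known in communication complexity; see~\cite{HHH}.

\begin{proof}[Proof of Proposition~\ref{direction}]
A single unit vector shows that $\sigma\ge1$, so we may assume that $d$ is large. Let $r=\lfloor c_1d^{3/13}\rfloor$ for a small constant $c_1$, and let $\rho=r^{-1/3}$. For $0<s<1$, take two unit vectors with inner product $s$. Their tensor products give unit vectors $\phi_s(A)$, indexed by the subsets $A$ of $\{1,\dots,3r\}$, with $\langle\phi_s(A),\phi_s(B)\rangle=s^{|A\triangle B|}$. For $|A|=r$ and $|B|=r+1$, put
\[ v_A=\tfrac12\big(\phi_{2\rho}(A),\phi_\rho(A)\big),\qquad u_B=\tfrac19\big(-\phi_{2\rho}(B),8\phi_\rho(B)\big). \]
Then $\langle v_A,u_B\rangle=(8\rho^m-(2\rho)^m)/18$, where $m=|A\triangle B|$ is odd. This equals $\rho/3$ if $m=1$, vanishes if $m=3$, and is $O(\rho^5)$ otherwise. By the Johnson--Lindenstrauss lemma~\cite{JL}, these $e^{O(r)}$ vectors can be mapped into dimension $Cr\rho^{-10}\le d$ while changing every inner product by at most $\rho^5$. We obtain vectors in the unit ball of $\R^d$ with
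\[ \langle v_A,u_B\rangle=\tfrac{\rho}{3}\,\mathbf 1_{\{A\subset B\}}+O(\rho^5). \]

Present all the vectors $v_A$, and then repeat the following round: choose $B$ uniformly at random, remove the $r+1$ vectors $v_A$ with $A\subset B$, and present them again. Let $x$ be the signing at the start of a round, which is independent of $B$, and let $Z=\sum_{A\subset B}x_A$. Expanding the squares gives
\[ \sum_{|B|=r+1}\Big(\sum_{A\subset B}x_A\Big)^2=\sum_{|B'|=r-1}\Big(\sum_{A\supset B'}x_A\Big)^2+r\binom{3r}{r}, \]
so $\E Z^2\ge r/2$. Let $X$ and $X'$ be the differences of the bins before and after the removals, and let $f$ be the number of moves in between. Then
\[ \rho|Z|/3\le|\langle X,u_B\rangle|+|\langle X',u_B\rangle|+C\rho^5(r+f). \]
Multiplying by $|Z|\le r+1$ and taking expectations, we get
\[ \rho\,\E Z^2/3\le2\sigma(\E Z^2)^{1/2}+C\rho^5r(r+\E f). \]
Hence either $\sigma\ge c\rho\sqrt r=cr^{1/6}$, or $\E f\ge c\rho^{-4}=cr^{4/3}$ in every round. A round consists of $2(r+1)$ updates, so in the second case $R\ge cr^{1/3}$.
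\end{proof}

\section{Flat sets}\label{s:flat}
Until the end of the proof of Theorem~\ref{main}, we fix $\Delta\ge C_0\sqrt d$, where $C_0$ is a sufficiently large constant. Let $K$ be the least power of two with $K\ge\Delta^{1000}$, and let $L=\log K$. Thus $K$ is large and $d\le\Delta^2\le K^{0.002}$. Since $p\ge2$, we have $\nm w\le|w|$ for all $w$, and $|v_j|^2\le d$. By the triangle inequality in $\ell_{p/2}$, for any set $B$ of items,
\begin{equation}\label{mink}
|w(i)|\le\kappa\Big(\sum_{j\in B}v_j(i)^2\Big)^{1/2}\text{ for each coordinate }i\quad\Longrightarrow\quad\nm w\le\kappa\sqrt{|B|}.
\end{equation}

We use a regularisation parameter $\lambda>0$, which equals $K^{-10}$ unless we say otherwise. Put
\[ G_B=\sum_{j\in B}v_jv_j^{\top},\qquad\Sigma_B=\lambda I+G_B,\qquad|w|_B^2=w^{\top}\Sigma_B^{-1}w. \]
We call $B$ \emph{$\tau$-flat} if $|v_j|_B^2\le\tau$ for all $j\in B$; the numbers $|v_j|_B^2$ are known as ridge leverage scores. Since $ww^{\top}\preceq|w|_B^2\Sigma_B$ for every $w$,
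\begin{equation}\label{robust}
\Sigma_{B'}\succeq\Sigma_B/2\quad\text{if $B$ is $\tau$-flat, $B'\subset B$ and $|B\setminus B'|\le1/(2\tau)$.}
\end{equation}
To cancel a vector $w$ with the items of $B$, we use the least squares coefficients $\Lambda_B(w)\in\R^B$, given by $\Lambda_B(w)_j=-v_j^{\top}\Sigma_B^{-1}w$. They satisfy
\begin{equation}\label{ls}
|\Lambda_B(w)_j|\le|v_j|_B|w|_B,\qquad|\Lambda_B(w)|\le|w|_B,\qquad\Big|w+\sum_{j\in B}\Lambda_B(w)_jv_j\Big|\le\sqrt\lambda\,|w|_B,
\end{equation}
where the last vector is $\lambda\Sigma_B^{-1}w$.

Random subsets of a flat set resemble the whole set. The following is the matrix Bernstein inequality~\cite{Tropp} applied to $\Sigma_B^{-1/2}(G_F-\pi G_B)\Sigma_B^{-1/2}$, whose summands have norm at most $\tau$ and total variance at most $\pi\tau$.

\begin{proposition}\label{bern}
Let $B$ be $\tau$-flat, and let $F$ contain each item of $B$ independently with probability $\pi$. With probability at least $1-2de^{-\pi/(10\tau)}$, we have $\Sigma_F\succeq\pi\Sigma_B/2$ and $G_F\preceq2\pi\Sigma_B$.\qed
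\end{proposition}

We need two ways of finding flat sets. That leverage scores can be made small by discounting few rows goes back to~\cite{CLMMPS}, and the determinant is used as a potential for such scores in~\cite{CMP}. Our first lemma also draws on the optimality conditions for experimental designs~\cite{KW}. Its bounds do not depend on $|S|$.

\begin{lemma}\label{dom}
Let $0<\tau\le1/d$ and $\lambda>0$. Every finite set $S$ of items has disjoint subsets $Q$ and $O$ with
\[ |Q|\le4d/\tau,\qquad|O|\le(2d/\tau)\log\big(1+2d/(\tau\lambda)\big), \]
such that $|v_j|_Q^2\le\tau$ for all $j\in S\setminus O$.
\end{lemma}
\begin{proof}
Start with $O=\emptyset$. For $\omega\in[0,1]^{S\setminus O}$, put $M(\omega)=\lambda I+\sum_j\omega_jv_jv_j^{\top}$. Let $\omega$ maximise the concave function
\[ f(\omega)=\log\det(M(\omega)/\lambda)-\frac\tau2\sum_j\omega_j. \]
Writing $s_j=v_j^{\top}M(\omega)^{-1}v_j$, we have $\partial_jf=s_j-\tau/2$. This is nonnegative if $\omega_j>0$ and nonpositive if $\omega_j<1$. Since $\sum_j\omega_js_j\le d$, we get $\sum_j\omega_j\le2d/\tau$. Bounding the determinant in terms of the trace gives $0\le f(\omega)\le d\log(1+2d/(\tau\lambda))$.

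If $s_j>\tau$ for some $j$, then $\omega_j=1$, and every feasible $\omega'$ with $\omega'_j=0$ satisfies
\[ f(\omega')\le f(\omega)+\langle\nabla f(\omega),\omega'-\omega\rangle\le f(\omega)-\tau/2. \]
In this case, add $j$ to $O$ and maximise again. The maximum drops by at least $\tau/2$ each time, so the process stops with $O$ of the stated size and $s_j\le\tau$ for all $j\notin O$.

Finally, replace $\omega$ by a vertex of the polytope of points of $[0,1]^{S\setminus O}$ that have the same values of $M(\omega)$ and $\sum_j\omega_j$. At most $d(d+1)/2+1\le2d^2$ of its coordinates lie in $(0,1)$. Its support $Q$ therefore has at most $2d/\tau+2d^2\le4d/\tau$ elements, and $\Sigma_Q\succeq M(\omega)$.
\end{proof}

The second lemma keeps a changing set of moderate size divided into flat parts. It combines the logarithmic method of Bentley and Saxe~\cite{BS} with a matrix analogue of expander pruning~\cite{SW}. Put
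\[ H=\lceil1.5\log_2K\rceil,\qquad\beta_h=1248\,dL^22^{-h}. \]

\begin{lemma}\label{parts}
Suppose that a set, which never has more than $2^H$ items, is changed by batches of updates. There is a deterministic online rule that partitions it, initially and after each batch, into parts $P_0,\dots,P_H$, where $P_h$ is $\beta_h$-flat and $|P_h|\le2^h$. The rule gives each batch a \emph{height} in $\{0,\dots,H\}$, and parts with index above the height can only lose items in that batch. Moreover, in any initial run of batches comprising $T$ updates,
\begin{enumerate}
\item for each $h\ge1$, at most $4T/2^h$ batches have height $h$, and
\item the parts with index above the height lose at most $2T$ items in total.
\end{enumerate}
\end{lemma}
\begin{proof}
To \emph{prune} a set $B$ at threshold $\tau$ is to remove items with $|v_j|_B^2>\tau$ one at a time, updating $B$, until $B$ is $\tau$-flat. Each removal multiplies $\det\Sigma_B$ by $1-|v_j|_B^2\le e^{-\tau}$. All the sets considered here satisfy $K^{-10}I\preceq\Sigma_B\preceq K^2I$, so at most $12dL/\tau$ items are removed. None is removed if $\tau\ge1$.

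Let $\beta_h'=48dL2^{-h}$, so that $\beta_h=26L\beta_h'$. To \emph{rebuild} a set of at most $2^h$ items at height $h$, prune it at threshold $\beta_h'$, call the result $P_h$, and rebuild the removed items at height $h-1$. Nothing is removed at height $0$. Afterwards,
\begin{equation}\label{slack}
|P_0\cup\dots\cup P_{l-1}|\le2^{l-2}\qquad\text{for all }1\le l\le h.
\end{equation}
Initially, rebuild the whole set at height $H$. After a batch, delete the departed items from their parts and prune each $P_l$ at threshold $\beta_l$. Call the items so pruned, together with the new arrivals, \emph{loose}. The height of the batch is the least $h$ for which the loose items and $P_0\cup\dots\cup P_h$ together number at most $2^h$. Rebuild their union at height $h$.

Suppose that, since it was last built, $P_l$ has lost $a$ items by departure and $a'$ by pruning. Let $\Sigma$ and $\Sigma'$ be its matrices then and now. Each eigenvalue $\mu$ of $\Sigma^{-1}\Sigma'$ lies in $[K^{-12},1]$, so $\log(1/\mu)\le(1-\mu)(1+\log(1/\mu))\le13L(1-\mu)$. Hence
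\[ a'\beta_l\le\log\frac{\det\Sigma}{\det\Sigma'}\le13L\tr\big(\Sigma^{-1}(\Sigma-\Sigma')\big)\le13L(a+a')\beta_l'=(a+a')\beta_l/2. \]
Thus $a'\le a$. This proves the second assertion, and shows that items become loose at most $T$ times in all.

If a batch has height $h\ge1$, then the loose items and $P_0\cup\dots\cup P_{h-1}$ together number more than $2^{h-1}$. By~\eqref{slack}, at least $2^{h-2}$ items have become loose since the previous rebuilding at height $h$ or more. This proves the first assertion.
\end{proof}

\section{Rounding}\label{s:round}
To handle more than two bins later, we allow unequal splits. Fix $\alpha\in[0,1/3]$ and let $J=[-1-\alpha,1-\alpha]$, so that $J\supset[-2/3,2/3]$. From now on a \emph{sign} is an endpoint of $J$, and the other points of $J$ are \emph{fractional}. We shall maintain signs $x_j$ with $\lVert\sum_{j\in S_t}x_jv_j\rVert\le\Delta$; Theorem~\ref{main} is the case $\alpha=0$.

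We first recall the partial colouring lemma of Lovett and Meka~\cite{LM}.

\begin{proposition}\label{lm}
Let $a_1,\dots,a_d\in\R^m$, $z\in[-1,1]^m$, $\delta>0$ and $\kappa\ge0$, with $de^{-\kappa^2/16}\le m/16$. There is a random vector $z'$ such that, with probability at least $1/10$, we have $z'\in[-1,1]^m$, $|\langle a_i,z'-z\rangle|\le\kappa|a_i|$ for all $i$, and $|z_j'|\ge1-\delta$ for at least $m/2$ indices $j$. Moreover, $\E\exp\langle\theta,z'-z\rangle\le\exp(C|\theta|^2)$ for all $\theta\in\R^m$.\qed
\end{proposition}

The last sentence is immediate from their construction. There, $z'-z$ is a sum of $O(\gamma^{-2})$ steps for a small $\gamma$, and each step is conditionally a centred Gaussian with covariance at most $\gamma^2I$.

\begin{lemma}\label{final}
For every finite set $S$ of items and every $z\in J^S$, there is a random signing $x$ of $S$ that agrees with $z$ wherever $z$ is a sign and always satisfies $\lVert\sum_j(x_j-z_j)v_j\rVert\le C\sqrt d$. If $z$ has at most $K^2$ fractional coordinates, then $\P(|\langle\theta,x-z\rangle|>CL|\theta|)\le K^{-15}$ for each $\theta\in\R^S$.
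\end{lemma}
\begin{proof}
Suppose that $z$ has $n\ge1$ fractional coordinates, and call a coordinate live if it is further than $\delta=1/n$ from both signs. While there are $m\ge1$ live coordinates, apply Proposition~\ref{lm} to them, translating $J$ to $[-1,1]$. Take $a_i=(v_j(i))_{j\text{ live}}$ and $\kappa=4\sqrt{\max\{0,\log(16d/m)\}}$, and condition on success. By~\eqref{mink}, this changes the sum by at most $\kappa\sqrt m$. As $m$ at least halves in each round, the changes add up to $O(\sqrt d)$. Finally, move each coordinate to the nearest sign, which changes the coordinates by at most $1$ in total.

If $n\le K^2$, there are $O(L)$ rounds. Conditioning multiplies the exponential moment of a round by at most $10$. So $\E\exp\langle\theta,x-z\rangle\le e^{CL}$ for unit vectors $\theta$, and Markov's inequality completes the proof.
\end{proof}

Lemma~\ref{final} may change every fractional coordinate each time it is used. The next lemma, which is the heart of the argument, rounds almost all coordinates in a way that is stable under deletions.

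For $s\in\R$ and $U\in J$, let $\rd(s,U)$ be the upper sign if $U\le s$ and the lower sign otherwise. If $U$ is uniform on $J$ and $s,s'\in J$, then $\rd(s,U)$ has mean $s$ and variance at most $1$, and differs from $\rd(s',U)$ with probability $|s-s'|/2$. A \emph{family of labels} consists of independent random variables $U_j$ and $\gamma_j$, one pair for each item, where $U_j$ is uniform on $J$ and $\P(\gamma_j=\ell)=2^{-\ell}$ for $\ell\ge1$. Two vectors \emph{clash} at $j$ unless their $j$th coordinates are one and the same sign.

\begin{lemma}\label{stable}
Let $\tau\ge K^{-2}$, and take a family of labels. For every $\tau$-flat set $B$ with $|B|\le K^2$ and every $r\in[-1/3,1/3]^B$, there is a vector $z=Z_\tau(B,r)\in J^B$, determined by $B$, $r$ and the labels, with the following properties.
\begin{enumerate}
\item[(a)] We always have $|\sum_j(z_j-r_j)v_j|\le1/K$.
\item[(b)] If $r=0$, then for each $j\in B$ and each $\theta\in\R^B$,
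\[ \P\big(z_j\ne\rd(0,U_j)\big)\le C(\sqrt\tau+L\tau),\qquad\P\big(|\langle\theta,z\rangle|>C\sqrt L\,|\theta|\big)\le K^{-15}. \]
\item[(c)] If $B'\subset B$ is also $\tau$-flat and $r'\in[-1/3,1/3]^{B'}$, then the expected number of items of $B'$ at which $z$ and $Z_\tau(B',r')$ clash is at most
\[ C\Big(L\tau|B|+\sqrt{\tau|B|\,|B\setminus B'|}+\sum_{j\in B'}|r_j-r_j'|\Big). \]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be the largest integer with $2^{-q}\ge C_1L\tau$, where $C_1$ is a large constant. Note that $q\le3L$. If $q<1$, then $L\tau\ge c$ and $z=r$ will do, so assume that $q\ge1$. For $1\le\ell\le q+1$, define the \emph{layer}
\[ B_\ell=\{j\in B:\min(\gamma_j,q+1)=\ell\}. \]
It contains each item independently with probability $\pi_\ell=2^{-\min(\ell,q)}$. Call $B$ \emph{regular} if $\Sigma_{B_\ell}\succeq\pi_\ell\Sigma_B/2$ and $G_{B_\ell}\preceq2\pi_\ell\Sigma_B$ for all $\ell$. By Proposition~\ref{bern}, this fails with probability at most $K^{-20}$. If $B$ is regular, then
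\begin{equation}\label{reg}
G_{B_\ell}\preceq8\Sigma_{B_{\ell+1}}\qquad\text{and}\qquad|v_j|^2_{B_{\ell+1}}\le2\tau/\pi_{\ell+1}\qquad(1\le\ell\le q,\ j\in B).
\end{equation}

We define corrections $s_j$ layer by layer, writing $\bar s_j$ for the point of $[-1/3,1/3]$ nearest to $s_j$. Put $s_j=0$ on $B_1$. For $\ell=1,\dots,q$ in turn, put
\[ z_j=\rd(r_j+\bar s_j,U_j),\qquad\xi_j=z_j-r_j-\bar s_j\quad(j\in B_\ell),\qquad g_\ell=\sum_{j\in B_\ell}\xi_jv_j, \]
and let $s$ equal $\Lambda_{B_{\ell+1}}(g_\ell)$ on $B_{\ell+1}$. On the last layer, put $z_j=r_j+\bar s_j$. If $B$ is not regular, or if $\bar s\ne s$, we \emph{abort} and output $r$ in place of $z$.

Condition on the layers, and suppose that $B$ is regular. By~\eqref{reg}, the matrix taking $(\xi_j)_{j\in B_\ell}$ to $(s_j)_{j\in B_{\ell+1}}$ has operator norm at most $\sqrt8$, and each of its rows has squared length at most $16\tau/\pi_{\ell+1}$. Given the thresholds $U_j$ in earlier layers, the $\xi_j$ in one layer are independent and centred, and each lies in an interval of length $2$. So for $j\in B_{\ell+1}$ we have $\E|s_j|\le4\sqrt{\tau/\pi_{\ell+1}}$ and, by Hoeffding's inequality, $\P(|s_j|>1/3)\le K^{-25}$. Altogether, we abort with probability at most $2K^{-20}$.

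Property (a) is trivial if we abort. Otherwise
\[ \sum_j(z_j-r_j)v_j=\sum_{\ell\le q}\Big(g_\ell+\sum_{j\in B_{\ell+1}}s_jv_j\Big), \]
and by~\eqref{ls} and~\eqref{reg} each term has length at most $(32\lambda|B|)^{1/2}\le6K^{-4}$.

For (b), summing over the possible layers of $j$ gives
\[ \P\big(z_j\ne\rd(0,U_j)\big)\le\sum_{\ell\le q}2\sqrt{\tau\pi_\ell}+\pi_{q+1}+2K^{-20}\le C(\sqrt\tau+L\tau). \]
Also, unless we abort, $\langle\theta,z\rangle=\langle\theta',\xi\rangle$ for a vector $\theta'$ that depends only on $\theta$ and the layers and has $|\theta'|\le(1+\sqrt8)|\theta|$. The tail bound follows from the Azuma--Hoeffding inequality.

For (c), run the construction for $(B,r)$ and $(B',r')$ without aborting, marking the second run with primes. Condition on the layers, and suppose that $B$ and $B'$ are both regular. Put
\[ a_\ell=|B_\ell\setminus B_\ell'|,\qquad\phi_\ell=\E\sum_{j\in B_\ell'}|r_j+\bar s_j-r_j'-\bar s_j'|. \]
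The expected number of clashes in layer $\ell\le q$ is $\phi_\ell/2$. Write $\Sigma=\Sigma_{B_{\ell+1}}$ and $\Sigma'=\Sigma_{B_{\ell+1}'}$. For $j\in B_{\ell+1}'$,
\[ s_j-s_j'=v_j^{\top}\Sigma^{-1}(g_\ell'-g_\ell)+v_j^{\top}(\Sigma'^{-1}-\Sigma^{-1})g_\ell'. \]
We bound the expected sum of squares of each of the two terms.

Given the earlier layers, $g_\ell-g_\ell'$ is a sum of independent centred multiples of the vectors $v_j$ with $j\in B_\ell$. The multiplier has variance at most $2|r_j+\bar s_j-r_j'-\bar s_j'|$ if $j\in B_\ell'$, and at most $1$ otherwise. By~\eqref{ls} and~\eqref{reg}, the first term contributes at most $(2\phi_\ell+a_\ell)\cdot2\tau/\pi_{\ell+1}$.

For the second term, let $N=I-\Sigma'^{1/2}\Sigma^{-1}\Sigma'^{1/2}$, so that $0\preceq N\preceq I$. We have $\E g_\ell'g_\ell'^{\top}\preceq G_{B_\ell'}\preceq8\Sigma'$ and $G_{B'_{\ell+1}}\preceq\Sigma'$. So this term contributes at most
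\[ 8\tr N^2\le8\tr N=8\tr\big(\Sigma^{-1}(\Sigma-\Sigma')\big)\le16a_{\ell+1}\tau/\pi_{\ell+1}. \]
Since $|\bar s_j-\bar s_j'|\le|s_j-s_j'|$, the Cauchy--Schwarz inequality now gives
\[ \phi_{\ell+1}\le\sum_{j\in B_{\ell+1}'}|r_j-r_j'|+C\Big(\frac{\tau|B_{\ell+1}|}{\pi_{\ell+1}}\,(\phi_\ell+a_\ell+a_{\ell+1})\Big)^{1/2}. \]

Let $\Phi_\ell$ be the average of $\phi_\ell$ over the choice of layers, where $\phi_\ell$ counts as $0$ unless both sets are regular. Put $a=|B\setminus B'|$ and $\varrho=\sum_{j\in B'}|r_j-r_j'|$. Then $\Phi_1\le\pi_1\varrho$ and, by the Cauchy--Schwarz inequality again,
\begin{align*}
\Phi_{\ell+1}&\le\pi_{\ell+1}\varrho+C\sqrt{\tau|B|(\Phi_\ell+2^{-\ell}a)}\\
&\le\pi_{\ell+1}\varrho+\Phi_\ell/2+C\tau|B|+C\sqrt{2^{-\ell}\tau|B|a}.
\end{align*}
Summing over $\ell$ gives $\sum_\ell\Phi_\ell\le C(\varrho+L\tau|B|+\sqrt{\tau|B|a})$. The last layer and the possibility of aborting add at most $(\pi_{q+1}+4K^{-20})|B|\le CL\tau|B|$ clashes in expectation.
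\end{proof}

\section{The hierarchy}\label{s:hier}
In this section we give signs, at negligible cost, to all but a bounded number of items. Take a family of labels, to be called the \emph{first family}, and let $\eps_j=\rd(0,U_j)$ be the \emph{default sign} of item $j$. The default signs are independent and centred.

Let $K_1=K$, and let $K_{i+1}$ be the least power of two with $K_{i+1}\ge K_i^{1.1}$. At \emph{level} $i$ we use the parameters
\[ \tau_i=K_i^{-1.4},\qquad\pi_i=K_i^{-0.6},\qquad\lambda=K_i^{-10}. \]
A \emph{period} of level $i$ is a time interval $[t_i,t_i+K_i)$, where $t_i\ge0$ is a multiple of $K_i$. All objects below refer to the periods that contain the current time.

At time $t_i$, apply Lemma~\ref{dom} to $S_{t_i}$ with $\tau=\tau_i$, making all choices deterministically. This gives sets $Q_i$ and $O_i$. Put $A_i=S_{t_i}\setminus O_i$, and let $F_i$ contain each item of $Q_i$ independently with probability $\pi_i$, using fresh randomness. For a time $t$ in the period, write $A_i^t=A_i\cap S_t$ and $F_i^t=F_i\cap S_t$. Define a Euclidean norm by $[w]_i=\tau_i^{-1/2}|w|_{Q_i}$, so that $[v_j]_i\le1$ for all $j\in A_i$. The sets $Q_i$, $O_i$ and $A_i$ and this norm are not random.

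Each period has a signing $y^i$ of all items, including future ones, and an error vector $g_i$. We define them by downward induction on $i$. If $t_i=0$, then $A_i$ is empty, and we take $y^i=\eps$ and $g_i=0$. In general, put
\begin{equation}\label{demand}
w_i^t=g_{i+1}+\sum_{j\in A_i^t\setminus F_i}y_j^{i+1}v_j-\sum_{j\in A_{i+1}}y_j^{i+1}v_j,\qquad r^{i,t}=\Lambda_{F_i^t}(w_i^t).
\end{equation}
Let $y^i$ agree with $y^{i+1}$ on $A_i\setminus F_i$ and with $\eps$ outside $A_i$. On $F_i$, obtain $y^i$ by applying $\rd$ to the coordinates of $r^{i,t_i}$, with fresh independent uniform thresholds. Put
\[ g_i=\sum_{j\in F_i}(y_j^i-r_j^{i,t_i})v_j. \]
Note that $y_j^i\ne\eps_j$ is possible only if $j\in A_i$ and $j\in F_l$ for some $l\ge i$.

Call level $i$ \emph{sound} at time $t$ if the following hold for both $s=t_i$ and $s=t$:
\begin{enumerate}
\item[(S1)] $|F_i|\le8dK_i^{0.8}$ and $\Sigma_{F_i^s}\succeq\pi_i\Sigma_{Q_i}/4$;
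\item[(S2)] $[w_i^s]_i\le K_i^{0.79}$;
\item[(S3)] $[g_i]_i\le K_i^{1/2}$.
\end{enumerate}
Condition (S1) implies that
\begin{equation}\label{absorb}
|w|_{F_i^s}\le2K_i^{-0.4}[w]_i\qquad\text{for all }w\in\R^d.
\end{equation}
Levels with $K_i>t$ are sound. Let $\iota=\iota(t)\ge1$ be least such that all levels $i\ge\iota$ are sound at time $t$. Define $\zeta(t)\in\R^{S_t}$ to be $y^{\iota+1}$ on $A_\iota^t\setminus F_\iota$, to be $r^{\iota,t}$ on $F_\iota^t$, and to be $0$ elsewhere. Finally, write $y(t)$ for the signing $y^2$ in force at time $t$, and $W_t$ for the number of items at which $y(t-1)$ and $y(t)$ differ.

\begin{lemma}\label{hier}
For all $t$ and $T$, the following hold.
\begin{enumerate}
\item[(a)] The coordinates of $r^{\iota,t}$ lie in $[-1/3,1/3]$, and $|\sum_{j\in S_t}\zeta_j(t)v_j|\le1$.
\item[(b)] $\P(\iota(t)=i+1)\le K_i^{-20}$ for all $i\ge1$.
\item[(c)] $\zeta(t)$ agrees with $y(t)$ on all but at most $K_{\iota(t)}^2$ items of $S_t$.
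\item[(d)] $\E\sum_{t\le T}W_t\le CTK^{-0.19}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that level $i$ is sound, and let $s\in\{t_i,t\}$. By~\eqref{ls} and~\eqref{absorb}, we have $|r_j^{i,s}|\le4K_i^{-0.01}\le1/3$, and the vector $e_i^s=w_i^s+\sum_{j\in F_i^s}r_j^{i,s}v_j$ has length at most $1/K_i$. The definitions give
\[ \sum_{j\in A_i}y_j^iv_j-g_i=e_i^{t_i}+\sum_{j\in A_{i+1}}y_j^{i+1}v_j-g_{i+1}, \]
and likewise $\sum_j\zeta_j(t)v_j=e_\iota^t+\sum_{j\in A_{\iota+1}}y_j^{\iota+1}v_j-g_{\iota+1}$. Hence $\sum_j\zeta_j(t)v_j=e_\iota^t+\sum_{i>\iota}e_i^{t_i}$, which proves (a).

Next we record some sizes. Lemma~\ref{dom} and the bound $d\le K^{0.002}$ give $|Q_i|+|O_i|\le K_i^{1.405}$. Let $s$ be any time in the current period of level $i$. An item of $A_{i+1}\setminus A_i^s$ lies in $O_i$ or has departed since $t_{i+1}$. An item of $A_i^s\setminus A_{i+1}$ lies in $O_{i+1}$ or has arrived since $t_{i+1}$. So the non-random set $N_i^s=(A_{i+1}\setminus A_i^s)\cup Q_i$ satisfies
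\begin{equation}\label{sizes}
|N_i^s|\le K_i^{1.41},\qquad|N_i^s\cup(A_i^s\setminus A_{i+1})|\le K_i^{1.55}.
\end{equation}
Items lie in $F_{>i}=\bigcup_{l>i}F_l$ independently, each with probability at most $2K_i^{-0.66}$. Therefore
\begin{equation}\label{hits}
\E|N_i^s\cap F_{>i}|\le2K_i^{0.75}.
\end{equation}

\begin{claim}\label{compare}
We have $[w]_i\le4\sqrt d\,[w]_{i+1}$ for all $w\in\R^d$.
\end{claim}
\begin{proof}
The set $B=Q_{i+1}\cap A_i$ omits at most $K_i^{1.41}\le1/(2\tau_{i+1})$ items of the $\tau_{i+1}$-flat set $Q_{i+1}$. Also, $v_jv_j^{\top}\preceq\tau_i\Sigma_{Q_i}$ for $j\in B$. By~\eqref{robust},
\[ \Sigma_{Q_{i+1}}\preceq2(K_{i+1}^{-10}I+G_B)\preceq2(1+\tau_i|B|)\Sigma_{Q_i}. \]
Since $|B|\le4d/\tau_{i+1}$, it follows that $\tau_{i+1}\Sigma_{Q_{i+1}}\preceq10d\,\tau_i\Sigma_{Q_i}$.
\end{proof}

For (b), we bound the probability that level $i+1$ is sound while level $i$ is not. We use Hoeffding's inequality for vectors~\cite{Pinelis}: a sum of at most $n$ independent centred vectors, each of length at most $a$ in a Euclidean norm, is longer than $ua\sqrt n$ with probability at most $2e^{-u^2/2}$. Each of the boundedly many estimates below fails with probability at most $K_i^{-21}$.

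By~\eqref{robust}, we have $\Sigma_{Q_i\cap S_s}\succeq\Sigma_{Q_i}/2$, so $Q_i\cap S_s$ is $2\tau_i$-flat. As $\pi_i/\tau_i=K_i^{0.8}$, condition (S1) follows from Proposition~\ref{bern} and the Chernoff bound.

For (S2), write $w_i^s=g_{i+1}+\sum_j\chi_jy_j^{i+1}v_j$, where $\chi$ is the indicator of $A_i^s\setminus F_i$ minus that of $A_{i+1}$. The vector $\chi$ is independent of $\eps$. By~\eqref{sizes} its support has size at most $K_i^{1.55}$, and by Claim~\ref{compare} we have $[v_j]_i\le4\sqrt d$ on this support. Hoeffding's inequality gives $[\sum_j\chi_j\eps_jv_j]_i\le K_i^{0.78}$. We have $\chi_jy_j^{i+1}=\chi_j\eps_j$ unless $j\in N_i^s\cap F_{>i}$. By~\eqref{hits} and the Chernoff bound there are at most $4K_i^{0.75}$ such items, and each alters the sum by at most $8\sqrt d$. If level $i+1$ is sound, we conclude that
\[ [w_i^s]_i\le4\sqrt{dK_{i+1}}+K_i^{0.78}+32\sqrt d\,K_i^{0.75}\le K_i^{0.79}. \]

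Conditions (S1) and (S2) do not involve the thresholds used to round $r^{i,t_i}$. When they hold, $g_i$ is conditionally a sum of at most $8dK_i^{0.8}$ independent centred vectors of length at most $2$ in the norm $[\cdot]_i$. So (S3) follows from Hoeffding's inequality, and (b) is proved.

The signings $y^i$ and $y^{i+1}$ can differ only on $F_i\cup(N_i^{t_i}\cap F_{>i})$. This set always has size at most $K_i^{1.41}$, and its expected size is at most $K_i^{0.81}$. Also, $\zeta(t)$ differs from $y^{\iota+1}$ on at most $|Q_\iota|+|O_\iota|+K_\iota$ items of $S_t$. Summing over the levels up to $\iota$ gives (c). If $K_i$ is the largest period length dividing $t$, then $y^{i+1}$ does not change at time $t$, so $\E W_t\le2\sum_{l\le i}K_l^{0.81}\le CK_i^{0.81}$. If there is no such $i$, then $W_t=0$. This gives (d).
\end{proof}

\section{The strategy}\label{s:strategy}
We can now assemble the pieces.

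\begin{proof}[Proof of Theorem~\ref{main}]
We prove the theorem for every $\alpha\in[0,1/3]$, in the form described at the start of Section~\ref{s:round}. Let $b$ be the largest power of two with $b\le c_0\Delta^2/L^2$, where $c_0$ is a small constant. Taking $C_0$ large, we have $1\le b\le K^{0.002}$. The multiples of $b$ are called \emph{checkpoints}.

Run the hierarchy of Section~\ref{s:hier}. During a period of level $1$, the set $S_t\setminus A_1$ has at most $|O_1|+K\le2^H$ items, and changes only through arrivals and departures. Apply Lemma~\ref{parts} to it, starting afresh in each such period, with the updates between consecutive checkpoints as batches. The resulting parts $P_h$ are not random.

At a checkpoint $t$, define $z(t)\in J^{S_t}$ as follows. If $\iota(t)>1$, put $z(t)=\zeta(t)$. If $\iota(t)=1$, start from $\zeta(t)$ and make two replacements.
\begin{itemize}
\item On each part $P_h$, replace $0$ by $Z_{\beta_h}(P_h,0)$, using the first family of labels.
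\item On $F_1^t$, replace $r^{1,t}$ by $Z_\tau(F_1^t,r^{1,t})$ with $\tau=4K^{-0.8}$, using a second family of labels independent of everything else. This set is $\tau$-flat by~\eqref{absorb}.
\end{itemize}
By Lemmas~\ref{stable}(a) and~\ref{hier}(a), we have $|\sum_jz_j(t)v_j|\le2$. The strategy outputs the signing $x(t)$ obtained by applying Lemma~\ref{final} to $z(t)$. Its sum has norm at most $C\sqrt d\le\Delta/2$.

At any other time $t$, consider the \emph{lazy} signing, in which items present at the last checkpoint have the signs they had then, and later arrivals have their default signs. If its sum has norm at most $\Delta$, output it. Otherwise declare an \emph{emergency}, and output the result of applying Lemma~\ref{final} to $\zeta(t)$. The discrepancy is therefore always at most $\Delta$, and it remains to count the moves.

\begin{claim}\label{emerg}
The probability of an emergency at any given time $t$ is at most $K^{-14}$.
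\end{claim}
\begin{proof}
Let $s$ be the last checkpoint, and put $D=S_s\setminus S_t$ and $D'=S_t\setminus S_s$. These sets are not random, and $|D\cup D'|\le b$. Write $x=x(s)$ and $z=z(s)$. Fix a coordinate $i$ of $\R^d$, and let $\theta=(v_j(i))_{j\in D\cup D'}$. Outside an event of probability $CLK^{-15}$, we have $\iota(s)=1$ and all of the following.
\begin{itemize}
\item $|\sum_{j\in D}\theta_j(x_j-z_j)|\le CL|\theta|$, by Lemmas~\ref{final} and~\ref{hier}(c).
\item $\sum_h|\sum_{j\in D\cap P_h}\theta_jz_j|\le CL|\theta|$, by Lemma~\ref{stable}(b) and the Cauchy--Schwarz inequality over the $O(L)$ parts.
\item $|\sum_{j\in D'}\theta_j\eps_j-\sum_{j\in D\cap A_1}\theta_j\eps_j|\le C\sqrt L\,|\theta|$, by Hoeffding's inequality.
\item Fewer than $30$ items of $D$ lie in $\bigcup_lF_l$; this fails with probability at most $(2b\pi_1)^{30}\le K^{-17}$. All other items of $D\cap A_1$ have $z_j=\eps_j$.
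\end{itemize}
Together these give $|\sum_{j\in D'}\theta_j\eps_j-\sum_{j\in D}\theta_jx_j|\le CL|\theta|$. Take a union bound over the $d$ coordinates. By~\eqref{mink}, the sum of the lazy signing is then within $CL\sqrt b$ of the sum at time $s$. This is at most $\Delta/2$ if $c_0$ is small.
\end{proof}

Let $\mathcal E_t$ be the event that, at some time $s\in[t-b,t]$, either $\iota(s)>1$ or there is an emergency. By Claim~\ref{emerg} and Lemma~\ref{hier}(b), $\P(\mathcal E_t)\le K^{-13}$. Outside $\mathcal E_t$, there are no moves at time $t$ unless $t$ is a checkpoint. In that case, moves occur only at items of $S_t$ where $z(t-b)$ and $z(t)$ clash; here $z(t-b)$ is extended to later arrivals by their default signs. So there are three kinds of moves to count.

\medskip\noindent\textbf{Case 1: Moves on the event $\mathcal E_t$.}
Let $Y_t$ be the number of items of $S_t$ at which the output differs from $y(t)$. At a checkpoint or an emergency, $Y_t\le K_{\iota(t)}^2$ by Lemma~\ref{hier}(c). At other times, $Y_t$ is at most its value at the last checkpoint. Lemma~\ref{hier}(b) therefore gives $\E Y_t^2\le CK^4$. There are at most $Y_{t-1}+Y_t+W_t$ moves at time $t$. By the Cauchy--Schwarz inequality, the expected number made on $\mathcal E_t$ is at most $CK^{-4}+\E W_t$.

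\medskip\noindent\textbf{Case 2: Checkpoints divisible by $K$, outside $\mathcal E_t$.}
By Lemma~\ref{stable}(b), for any fixed set of $a$ items of $P_h$, the expected number at which $Z_{\beta_h}(P_h,0)$ differs from $\eps$ is at most
\begin{equation}\label{warm}
Ca(\sqrt{\beta_h}+L\beta_h)\le C(L\sqrt{da}+dL^3),
\end{equation}
where we used $a\le2^h$. At a checkpoint $s$ with $\iota(s)=1$, the vector $z(s)$ agrees with $y(s)$ on $A_1^s\setminus F_1$. On the parts $P_h$, the signing $y(s)$ agrees with $\eps$ outside $N_1^s\cap F_{>1}$. By~\eqref{hits} and~\eqref{warm}, the expected number of clashes between $z(s)$ and $y(s)$ on this event is thus at most
\[ \E|F_1|+2K^{0.75}+C(L\sqrt{d2^H}+dL^4)\le K^{0.81}. \]
Applying this with $s=t-b$ and $s=t$, we see that the expected number of moves at time $t$ is at most $2K^{0.81}+\E W_t$. By Lemma~\ref{hier}(d), Cases 1 and 2 together contribute at most $CTK^{-0.19}\le CT/\Delta$ expected moves up to time $T$.

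\medskip\noindent\textbf{Case 3: Other checkpoints, outside $\mathcal E_t$.}
Now $s=t-b$ and $t$ lie in the same period of every level. Items of $A_1^t\setminus F_1$ do not move.

Consider the items of $F_1^t$. Let $D=A_1^s\setminus A_1^t$. For $j\in D$, let $\tilde y_j=r_j^{1,s}$ if $j\in F_1$, and $\tilde y_j=y_j^2$ otherwise. If $u=\Sigma_{F_1^s}^{-1}w_1^s$, then~\eqref{demand} gives $\Sigma_{F_1^t}u=w_1^t+\sum_{j\in D}\tilde y_jv_j$. Consequently
\[ r^{1,s}-r^{1,t}=\Lambda_{F_1^t}\Big(\sum_{j\in D}\tilde y_jv_j\Big)\qquad\text{on }F_1^t. \]
Suppose that $\iota(s)=\iota(t)=1$. Then $\tilde y_j\in J$, and $\tilde y_j=\eps_j$ outside $\bigcup_lF_l$. By (S1), \eqref{ls} and~\eqref{absorb},
\[ \sum_{j\in F_1^t}|r_j^{1,s}-r_j^{1,t}|\le C\sqrt d\,\bigg(\Big[\sum_{j\in D}\eps_jv_j\Big]_1+2\Big|D\cap\bigcup_lF_l\Big|\bigg). \]
The right side has expectation at most $C\sqrt d(\sqrt b+4b\pi_1)\le C\sqrt{db}$. The second family of labels is independent of the hierarchy, so we may condition on the hierarchy and apply Lemma~\ref{stable}(c), with $\tau|F_1^s|\le32d$. The expected number of clashes in $F_1^t$ is therefore at most $C(dL+\sqrt{db})$.

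It remains to consider the parts. Let $h$ be the height of the batch ending at time $t$, and for $l>h$ let $a_l$ be the number of items that $P_l$ loses in this batch. By Lemma~\ref{stable}(c), the items that stay in $P_l$ contribute at most $C(L\sqrt{da_l}+dL^3)$ expected clashes. Every other item of $S_t\setminus A_1$ ends up in a part of index at most $h$. For these items, we compare both $z(s)$ and $z(t)$ with $\eps$. Apply~\eqref{warm} to the items lost by each $P_l$ with $l>h$, and to the old and new parts of index at most $h$. In all, the parts contribute at most
\[ C\Big(dL^4+L\sqrt{d2^h}+L\sum_{l>h}\sqrt{da_l}\Big) \]
expected clashes.

Now sum over the at most $T/b$ checkpoints up to time $T$. By Lemma~\ref{parts}, at most $\min(T/b,4T/2^h)$ of them have height $h$, so the terms $L\sqrt{d2^h}$ add up to at most $CTL\sqrt{d/b}$. There are at most $CLT/b$ numbers $a_l$, and their total is at most $2T$. By the Cauchy--Schwarz inequality, the terms $L\sqrt{da_l}$ add up to at most $CTL^{3/2}\sqrt{d/b}$.

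\medskip
Combining the three cases, and using $b\ge c\Delta^2/L^2$, we find that the recourse is at most
\[ C\Big(\frac1\Delta+\frac{dL^4}{b}+L^{3/2}\sqrt{\frac db}\Big)\le CL^6\,\frac{\sqrt d}{\Delta}. \]
Since $L\le C\log\Delta$, the proof is complete.
\end{proof}

For more bins we use recursive bisection, as is standard offline (see~\cite{BD}). A move at one node creates updates at the nodes below it, so costs multiply down the tree. The trade-off in Theorem~\ref{main} keeps the product bounded.

\begin{proof}[Proof of Theorem~\ref{kbins}]
Make the bins the leaves of a binary tree in which a node with $m\ge2$ leaves has children with $m_+=\lceil m/2\rceil$ and $m_-=\lfloor m/2\rfloor$ leaves. At this node, run an independent copy of the strategy above, with $\alpha=(m_+-m_-)/m$ and discrepancy $\Delta\sqrt m/12$. Items with the upper sign go to the first child, and the others go to the second. A move is passed to the children as one departure and one arrival. The updates at a node are independent of that node's randomness, so its recourse bound applies.

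Let $X_+$ and $X_-$ be the sums at the two children, and let $X=X_++X_-$. The signed sum at the node is $2(m_-X_+-m_+X_-)/m$. Hence
\[ \nm{\frac{X_\pm}{m_\pm}-\frac Xm}\le\frac{\Delta\sqrt m}{24m_\pm}\le\frac{\Delta}{8\sqrt m}. \]
Along a path from the root, $m$ shrinks by a factor of at least $3/2$ at each step, so $\sum m^{-1/2}\le4$. Every bin is therefore within $\Delta/2$ of the average of the bins.

Let $R_l$ be the largest recourse bound at depth $l$. A node with $m$ leaves has recourse at most $Cm^{-1/4}(\sqrt d/\Delta)(\log\Delta)^6$, so
\[ R=\sum_lR_l\le C(\sqrt d/\Delta)(\log\Delta)^6. \]
Our assumption on $\Delta$ makes this at most $1$. If $T_l$ is the expected number of updates at depth $l$ caused by the first $T$ updates, then $T_0=T$ and $T_{l+1}\le(1+2R_l)T_l$. An item changes its bin only if it is moved at some node. So the expected number of moves is at most $\sum_lR_lT_l\le e^2RT$.
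\end{proof}

\section{Conclusion}\label{s:conc}
Theorem~\ref{main} and Proposition~\ref{lower} differ by a factor of $(\log\Delta)^6$, and we have not tried to optimise the exponent. Can discrepancy $O(\sqrt d)$ be maintained with recourse bounded by an absolute constant? We have also counted only moves. The strategy is built from convex optimisation, linear algebra and sampling, but we have not analysed its running time.

Our proof uses the obliviousness of the adversary in an essential way, since the departing items must carry signs that look random. We do not know whether polylogarithmic recourse is possible against an adversary who sees the bins. For that model, we do not improve on~\cite{GGKKS}.

Lastly, one may take vectors from the Euclidean ball and measure discrepancy in the maximum norm, as in the Koml\'os problem. Can the discrepancy and the recourse then both be polylogarithmic? Proposition~\ref{direction} shows that bounds polylogarithmic in $d$ cannot come from a subgaussian estimate valid in all directions. The directions used in its proof are not coordinate directions, however, so it leaves this question open.

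\end{document}
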